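# A short proof of the Bass–Rosen expansion for the range of a planar random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass and Rosen proved that the range of a planar random walk has an almost sure expansion, to every order in $1/\log n$, whose coefficients are the renormalized self-intersection local times of a Brownian motion. We give a short, self-contained proof. One elementary martingale shows that the indicator of newly visited sites nearly solves a linear Volterra equation, and the expansion is the Neumann series of that equation. The argument also constructs the intersection local times, and it does not need the walk to be symmetric.

## 1. Introduction

Let $S_n=X_1+\dots+X_n$ be a random walk in $\mathbb Z^2$ whose steps have mean zero, identity covariance, and $E|X_1|^{2+\delta}<\infty$ for some $\delta>0$. We may take $\delta\le1$. We assume that the walk is strongly aperiodic; equivalently, $\phi(y)=Ee^{iy\cdot X_1}$ satisfies $|\phi(y)|<1$ for $y\notin2\pi\mathbb Z^2$ [15]. Put
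$$R_n=|\{S_1,\dots,S_n\}|,\qquad q_j(x)=P(S_j=x),$$
$$g_n=\frac1{2\pi}\log n+c_X,\qquad c_X=1+\sum_{j\ge1}\Big(q_j(0)-\frac1{2\pi j}\Big).$$

Let $W$ be a planar Brownian motion with transition density $p_t(x)$, and let $W^{(n)}_t=W_{nt}/\sqrt n$. Set $u_\varepsilon=\int_0^\infty e^{-t}p_{t+\varepsilon}(0)\,dt$. The renormalized self-intersection local times are
$$\gamma_k(t,W)=\lim_{\varepsilon\to0}\sum_{l=1}^k\binom{k-1}{l-1}(-u_\varepsilon)^{k-l}\int_{0\le t_1\le\dots\le t_l<t}\ \prod_{i=2}^lp_\varepsilon(W_{t_i}-W_{t_{i-1}})\,dt_1\cdots dt_l.\tag{1}$$
Proposition 5 below proves that this limit exists in every $L^p$, $p<\infty$.

**Theorem.** *One can construct $S$ and $W$ on one probability space so that, for some $\sigma>0$,*
$$\sup_{t\le N}|S_{\lfloor t\rfloor}-W_t|=O(N^{1/2-\sigma})\quad\text{a.s.}\tag{2}$$
*For every such coupling, every $k\ge1$ and every $\theta>0$,*
$$\frac{R_n}{n}+\sum_{j=1}^k(-1)^jg_n^{-j}\,\gamma_j(1,W^{(n)})=O\big((\log n)^{-k-1+\theta}\big)\quad\text{a.s.}\tag{3}$$
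*In particular, $(\log n)^k$ times the left side tends to $0$ almost surely.*

For symmetric walks, the last assertion is Theorem 1 of Bass and Rosen [4].

**The constant.** By Abel's theorem,
$$\sum_{j\ge0}e^{-\lambda j}q_j(0)=\frac1{2\pi}\log\frac1\lambda+c_X+o(1)\qquad(\lambda\downarrow0),\tag{4}$$
and this is how $c_X$ enters [4]. The Fourier formula printed for this constant in the arXiv version of [4] omits a universal term of about $0.035$. Appendix C corrects it.

### Previous work

Dvoretzky and Erdős [7] proved the strong law for the range, and Le Gall [10] found the second-order fluctuations in law. Le Gall [11] also proved an expansion to all orders for the Wiener sausage. The variables $\gamma_k$ are constructed and studied in [3, 8, 14]. Recently Baccara and Ishak [2] obtained, for random walk sausages, an all-order expansion of the mean and the second-order fluctuations in law.

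The only earlier proof of the almost sure expansion that I know is the one in [4], which follows the strategy of [11]. It kills the walk at a geometric time and computes the covariances of the range and of discrete renormalized intersection local times of all orders. It then proves spatial Hölder estimates for these discrete variables and imports the Brownian ones from [3, 14]. Finally it interpolates along a subsequence and removes the killing. The companion paper [5] gives another comparison of discrete and Brownian intersection local times, but does not treat the range.

### What is new

The contribution is the proof. Let $v(t)$ indicate that the walk is at a new site at time $\lfloor Nt\rfloor$, so that $\int_0^1v\approx R_N/N$. We show that
$$(g_N+B)\,v\approx1,$$
where $B$ is a Volterra operator built from the Brownian path, with $\int_0^tB^{j}1\approx\gamma_{j+1}(t)$. Iterating $v\approx g_N^{-1}(1-Bv)$ gives (3).

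The only estimate needed on the range is Lemma 1, which does not involve $k$. There are no discrete intersection local times, no combinatorial moment formulas, no killing, and no Hölder estimates for Green functions. No result about ranges, sausages or intersection local times is quoted. As by-products, symmetry is not needed and any coupling satisfying (2) works.

Several ingredients have precedents. Lemma 4 is a Tanaka formula of the kind used by Rosen [13] and Bass–Khoshnevisan [3]. Bounding a martingale by a potential and a drift, as in Lemma 1, is the classical energy method, applied to intersection local times in [3, 5]. Martingale decompositions are used for deviations and first-order asymptotics of ranges in [1, 12].

### Standard facts

Besides textbook martingale theory and stochastic calculus, we use the existence of a coupling (2), which is a weak form of [9], and the local limit theorem
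$$\sup_x|q_j(x)-p_j(x)|\le Cj^{-1-\delta/2}.\tag{5}$$
Both are standard. For completeness, Appendices A and B prove them.

Let $C_E$ be Euler's constant. From (5), and from $u_a=\frac{e^a}{2\pi}\int_a^\infty e^{-s}\frac{ds}s$, we get, for $r\ge1$ and $0<a\le1$,
$$h_r:=\sum_{j=0}^{r-1}q_j(0)=\frac{\log r+C_E}{2\pi}+c_X+O(r^{-\delta/2}),\qquad u_a=\frac{\log(1/a)-C_E}{2\pi}+O(\sqrt a).\tag{6}$$

We write $\|\cdot\|_p$ for the norm of $L^p(P)$, with $2\le p<\infty$. Constants $C$ may depend on the step law, on $p$ and $\theta$, and on the order of the expansion, but never on a time or smoothing scale.

## 2. A martingale for the range

Let $A_i=\{S_0,\dots,S_i\}$, with $A_{-1}=\emptyset$, and let $\xi_i=\mathbf 1\{S_i\notin A_{i-1}\}$.

**Lemma 1.** *For integers $1\le r\le N$, put*
$$\rho_i=\sum_{x\in A_i}q_r(x-S_i),\qquad d_i=h_r\xi_i+\rho_i-1.$$
*Then $\big\|\max_{n\le N}|\sum_{i<n}d_i|\,\big\|_2\le5\sqrt{rN}$.*

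*Proof.* Let $H=q_0+\dots+q_{r-1}$ and $Y_i=\sum_{x\in A_{i-1}}H(x-S_i)$. Then $Y_0=0$, and $0\le Y_i\le r$ because $H$ has total mass $r$. Averaging over one step turns $q_j$ into $q_{j+1}$, so
$$E[Y_{i+1}\mid S_0,\dots,S_i]=\sum_{x\in A_i}(H+q_r-q_0)(x-S_i)=Y_i+d_i.$$
Hence $M_n=Y_n-\sum_{i<n}d_i$ is a martingale. Since $d_i\ge-1$ and $0\le Y_i\le r$,
$$E(M_{i+1}-M_i)^2=EY_{i+1}^2-E(Y_i+d_i)^2\le EY_{i+1}^2-EY_i^2+2r.$$
Summing gives $EM_N^2\le r^2+2rN\le3rN$. By Doob's inequality, the norm in the statement is at most $r+2\sqrt{3rN}\le5\sqrt{rN}$. ∎

## 3. The Brownian operators

For $a>0$ and a bounded Borel function $f$ on $[0,1]$, define
$$K_af(t)=\int_0^tp_a(W_t-W_s)f(s)\,ds,\qquad B_af=K_af-u_af.$$
By the binomial theorem, definition (1) reads
$$\gamma_{j+1}(t,W)=\lim_{\varepsilon\to0}\int_0^tB_\varepsilon^{\,j}1.\tag{7}$$

We measure functions by
$$|f|_\infty=\sup_{t\le1}|f(t)|,\qquad[f]=\sup_{t\le1}\Big|\int_0^tf\Big|,\qquad\langle f\rangle_a=|f|_\infty+a^{-1/2}[f].$$
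Thus $\langle f\rangle_a=O(1)$ means that $f$ is bounded and its integrals over intervals are $O(\sqrt a)$.

All our bounds involve a single random factor $Z_a$, defined by
$$\Lambda_a=\sup_x\int_0^1p_a(x-W_s)\,ds,\qquad D=\sup_{0\le s<t\le1}\frac{|W_t-W_s|}{(t-s)^{1/3}},\qquad Z_a=1+u_a+\Lambda_a+D.$$
Clearly $|B_af|_\infty\le(\Lambda_a+u_a)|f|_\infty$. By the semigroup property $\Lambda_a$ is nonincreasing in $a$, and hence so is $Z_a$.

**Lemma 2.** *For every $p$ and every $\theta>0$, we have $\|Z_a\|_p\le Ca^{-\theta}$ for $0<a\le1$.*

*Proof.* By (6), $u_a$ grows only logarithmically, and $D$ has all moments by Kolmogorov's criterion. To bound $\Lambda_a$, we may take $p$ to be an integer larger than $1/\theta$.

Let $\ell(y)=\int_0^1p_{2a}(y-W_s)\,ds$, so that $\int\ell(y)\,dy=1$. For $s<t$ we have $E[p_{2a}(y-W_t)\mid\mathcal F_s]\le p_{2a+t-s}(0)$, where $(\mathcal F_s)$ is the filtration of $W$. Also $\int_0^1p_{2a+s}(0)\,ds\le eu_a$. Ordering the $p$ time variables therefore gives
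$$E\,\ell(y)^p\le p!\,(eu_a)^{p-1}E\,\ell(y).$$
If $|y-x|\le\sqrt a$, then $p_a(x-z)\le4p_{2a}(y-z)$ for all $z$. Integrating over this disc of $y$'s and taking the supremum over $x$ gives $\pi a\Lambda_a^p\le4^p\int\ell(y)^p\,dy$. Thus $E\Lambda_a^p\le Ca^{-1}u_a^{p-1}$. Take $p$-th roots. ∎

The next lemma says that $B_a$ preserves cancellation that occurs on a much finer scale. It holds path by path, so $f$ need not be adapted.

**Lemma 3.** *For $0<a\le1$, we have $\langle B_af\rangle_a\le Z_a\langle f\rangle_{a^{15}}$.*

*Proof.* Cut $[0,t]$ into at most $2a^{-6}$ intervals of length at most $a^6$. In the integral $K_af(t)$, replace $W_s$ by its value at the left endpoint of the interval containing $s$. Since $|\nabla p_a|\le a^{-3/2}$, this costs at most $a^{-3/2}Da^2|f|_\infty$. After the replacement, each interval contributes at most $(2\pi a)^{-1}\cdot2[f]$ in absolute value. As $u_a\le(2\pi a)^{-1}$, we obtain
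$$[B_af]\le|K_af|_\infty+u_a[f]\le Da^{1/2}|f|_\infty+a^{-7}[f].$$
Multiply by $a^{-1/2}$ and add $|B_af|_\infty\le(\Lambda_a+u_a)|f|_\infty$. ∎

Changing the smoothing scale produces exactly this kind of cancellation.

**Lemma 4.** *Let $0<\varepsilon\le a\le1$, and let $f$ be a bounded continuous process adapted to $(\mathcal F_t)$. Then*
$$\big\|\langle(B_a-B_\varepsilon)f\rangle_a\big\|_p\le C\,\big\|Z_\varepsilon|f|_\infty\big\|_p.$$

*Proof.* We have $|(B_a-B_\varepsilon)f|_\infty\le2Z_\varepsilon|f|_\infty$, so it remains to bound $[(B_a-B_\varepsilon)f]$.

Let $H=\int_\varepsilon^ap_b\,db$. This function is smooth with bounded derivatives, and $\frac12\Delta H=p_a-p_\varepsilon$. Apply Itô's formula to $t\mapsto H(W_t-W_s)$ for $t\ge s$, multiply by $f(s)$, and integrate in $s$. By the stochastic Fubini theorem,
$$\int_0^t\big(K_a-K_\varepsilon+H(0)\big)f=\int_0^tH(W_t-W_s)f(s)\,ds-\int_0^tV_s\cdot dW_s,$$
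where $V_t=\int_0^t\nabla H(W_t-W_s)f(s)\,ds$.

By (6), $H(0)=\frac1{2\pi}\log(a/\varepsilon)=u_\varepsilon-u_a+O(\sqrt a)$. So the left side differs from $\int_0^t(B_a-B_\varepsilon)f$ by at most $C\sqrt a\,|f|_\infty$.

The first term on the right is at most $a\Lambda_\varepsilon|f|_\infty$ in absolute value. Since $|\nabla p_b|\le Cb^{-1/2}p_{2b}$, we also have $|V_t|\le C\sqrt a\,\Lambda_\varepsilon|f|_\infty$. The Burkholder–Davis–Gundy inequality finishes the proof. ∎

To iterate Lemma 3, we use a different scale in each factor. For $0<\eta\le\frac12$, put
$$\eta_i=\eta^{15^i},\qquad Q_0=I,\qquad Q_j=B_{\eta_0}B_{\eta_1}\cdots B_{\eta_{j-1}}.$$
The bound on $|B_af|_\infty$ and Lemma 3, each applied $j$ times, give
$$|Q_jf|_\infty\le Z_{\eta_j}^{\,j}|f|_\infty,\qquad[Q_jf]\le\eta^{1/2}Z_{\eta_j}^{\,j}\langle f\rangle_{\eta_j}.\tag{8}$$

**Proposition 5.** *For every $j\ge0$ and every $p$, the limit (7) exists in $L^p(P;C[0,1])$, and*
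$$\Big\|\sup_{t\le1}\Big|\gamma_{j+1}(t,W)-\int_0^tQ_j1\Big|\,\Big\|_p\le C\eta^{1/3}.$$

*Proof.* Let $\eta_{j+1}\le\varepsilon\le\eta_j$. Telescoping gives
$$Q_j1-B_\varepsilon^{\,j}1=\sum_{i=0}^{j-1}Q_i\,(B_{\eta_i}-B_\varepsilon)\,B_\varepsilon^{\,j-1-i}1.$$
The process $B_\varepsilon^{\,j-1-i}1$ is bounded, continuous and adapted, with supremum norm at most $Z_\varepsilon^{j-1-i}$. By (8), Cauchy–Schwarz and Lemma 4,
$$\big\|[Q_j1-B_\varepsilon^{\,j}1]\big\|_p\le C\eta^{1/2}\sum_{i=0}^{j-1}\|Z_\varepsilon^{\,i}\|_{2p}\,\|Z_\varepsilon^{\,j-i}\|_{2p}\le C\eta^{1/3}.\tag{9}$$
The last step is Lemma 2, since $\varepsilon$ is at least a fixed power of $\eta$.

Now apply (9) with $\eta_l$ in place of $\eta$. As $\varepsilon$ ranges over $[\eta_{j+l+1},\eta_{j+l}]$, the processes $\int_0^\cdot B_\varepsilon^{\,j}1$ form a set of diameter at most $C\eta_l^{1/3}$ in $L^p(P;C[0,1])$. Consecutive intervals share an endpoint, and $\sum_{l\ge0}\eta_l^{1/3}\le C\eta^{1/3}$. So the family is Cauchy as $\varepsilon\to0$, and its limit is within $C\eta^{1/3}$ of $\int_0^\cdot Q_j1$. ∎

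## 4. Proof of the expansion

Fix $k\ge1$ and a coupling satisfying (2). Let $N=2^m$ with $m$ large, and build the objects of Section 3 from the Brownian motion $W^{(N)}$. Let $\eta$ be the largest integer power of $2$ not exceeding $m^{-3(k+1)}$. Each $1/\eta_j$ with $j\le k$ is then a power of $2$, bounded by a fixed power of $m$.

In this section, $O(\cdot)$ bounds hold almost surely as $m\to\infty$, with possibly random constants. Bounds containing $\theta$ hold for every $\theta>0$. By Lemma 2, Proposition 5, Markov's inequality with large $p$, and Borel–Cantelli, we have for each fixed $j$
$$Z_{\eta_k}=O(m^\theta),\qquad\sup_{t\le1}|\gamma_{j+1}(t,W^{(N)})|=O(m^\theta),\tag{10}$$
$$\sup_{t\le1}\Big|\gamma_{j+1}(t,W^{(N)})-\int_0^tQ_j1\Big|=O(m\eta^{1/3})=O(m^{-k}).\tag{11}$$

Put $v(t)=\xi_{\lfloor Nt\rfloor}$ for $0\le t\le1$.

### Step 1. The Volterra equation

We claim that for each $a\in\{\eta_0,\dots,\eta_{k-1}\}$,
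$$(g_N+B_a)v=1+z_a,\qquad\text{where }\langle z_a\rangle_a=O(m).\tag{12}$$

Apply Lemma 1 with $r=aN$, which is a positive integer for large $m$, and put $d(t)=d_{\lfloor Nt\rfloor}$. The lemma says that $\|[d]\|_2\le5\sqrt a$. Hence $[d]=O(m\sqrt a)$ by Chebyshev's inequality and Borel–Cantelli. Also $|d|_\infty\le h_r+1=O(m)$. So $\langle d\rangle_a=O(m)$, and it suffices to show that $|z_a-d|_\infty=O(\sqrt a)$.

Note that every negative power of $N$ is eventually smaller than any fixed power of $a$. With $i=\lfloor Nt\rfloor$,
$$z_a(t)-d(t)=(g_N-u_a-h_r)\,v(t)+\big(K_av(t)-\rho_i\big).$$
The first term is $O(\sqrt a)$ by (6).

For the second term, combine (5), the identity $Np_r(x)=p_a(x/\sqrt N)$, the bound $|\nabla p_a|\le a^{-3/2}$, and (2). Uniformly in $0\le s\le t\le1$, they give
$$Nq_r(S_{\lfloor Ns\rfloor}-S_i)=p_a(W^{(N)}_t-W^{(N)}_s)+O\big(a^{-3/2}(N^{-\delta/2}+N^{-\sigma})\big).$$
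Multiply by $v(s)$ and integrate over $s\in[0,t]$. The right side becomes $K_av(t)+O(\sqrt a)$. The left side becomes $\rho_i=\sum_{l\le i}\xi_l\,q_r(S_l-S_i)$, up to an error of at most $q_r(0)=O(1/r)$ from the term $l=i$. This proves (12).

### Step 2. The Neumann series

Apply $Q_j$ to (12) with $a=\eta_j$. This gives
$$Q_jv=g_N^{-1}\big(Q_j1+Q_jz_{\eta_j}-Q_{j+1}v\big).$$
Using this for $j=0,\dots,k-1$ yields the exact identity
$$v=\sum_{j=0}^{k-1}(-1)^jg_N^{-j-1}\big(Q_j1+Q_jz_{\eta_j}\big)+(-1)^kg_N^{-k}Q_kv.\tag{13}$$
By (8), (10) and (12),
$$[Q_jz_{\eta_j}]=O(\eta^{1/2}m^{1+\theta})=O(m^{-k+\theta}),\qquad|Q_kv|_\infty=O(m^\theta).$$
Moreover $g_N$ is of order $m$, and $N\int_0^{n/N}v=|A_{n-1}|$ differs from $R_n$ by at most $1$. Integrate (13) over $[0,n/N]$ and use (11). Uniformly in $1\le n\le N$, we obtain
$$\frac{R_n}N=\sum_{i=0}^{k-1}(-1)^ig_N^{-i-1}\,\gamma_{i+1}(n/N,W^{(N)})+O(m^{-k+\theta}).\tag{14}$$

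### Step 3. Rescaling from $N$ to $n$

This step is the usual scaling computation, as in [4]. Let $N/2<n\le N$, and put
$$\tau=n/N,\qquad b=g_N-g_n=\tfrac1{2\pi}\log(1/\tau)\in[0,1].$$
We have $W^{(n)}_s=\tau^{-1/2}W^{(N)}_{\tau s}$ and $p_\varepsilon(x/\sqrt\tau)=\tau p_{\tau\varepsilon}(x)$. After a change of variables, the expression in (1) that approximates $\gamma_{j+1}(1,W^{(n)})$ becomes
$$\tau^{-1}\int_0^\tau(K_{\tau\varepsilon}-u_\varepsilon)^j1=\tau^{-1}\int_0^\tau(B_{\tau\varepsilon}+u_{\tau\varepsilon}-u_\varepsilon)^j1.$$
By (6), $u_{\tau\varepsilon}-u_\varepsilon\to b$ as $\varepsilon\to0$. Hence, almost surely for all $n$ and $j$,
$$\gamma_{j+1}(1,W^{(n)})=\tau^{-1}\sum_{i=0}^j\binom jib^{j-i}\,\gamma_{i+1}(\tau,W^{(N)}).\tag{15}$$
The binomial series for $(g_n+b)^{-i-1}$ gives
$$(-1)^ig_N^{-i-1}=\sum_{j=i}^{k-1}(-1)^jg_n^{-j-1}\binom jib^{j-i}+O(m^{-k-1}).$$
Insert this in (14), divide by $\tau$, and use (10) and (15). The result is
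$$\frac{R_n}n=\sum_{j=0}^{k-1}(-1)^jg_n^{-j-1}\,\gamma_{j+1}(1,W^{(n)})+O(m^{-k+\theta}).$$

Finally, apply this with $k+1$ in place of $k$. The last term of the sum is then $O(m^{-k-1+\theta})$, by (10) and (15). Since $m$ is of order $\log n$, this is (3). ∎

## Appendix

Write $T=[-\pi,\pi]^2$.

### A. The local limit theorem (5)

Taylor's formula gives $|\phi(y)-e^{-|y|^2/2}|\le C|y|^{2+\delta}$. Together with strong aperiodicity, this gives $|\phi(y)|\le e^{-c|y|^2}$ on $T$ for some $c\in(0,\frac12)$. Hence
$$|\phi(y)^j-e^{-j|y|^2/2}|\le Cj|y|^{2+\delta}e^{-cj|y|^2}\qquad(y\in T).$$
The right side has integral $O(j^{-1-\delta/2})$, and $\int_{T^c}e^{-j|y|^2/2}\,dy$ is exponentially small. Fourier inversion gives (5).

### B. The coupling (2)

We use the classical blocking method; compare [6]. Let $W_l^*$ be the lattice point nearest to $W_l$, so that $P(W_l^*=x)=p_l(x)+O(l^{-3/2})$. Use (5) on the set $|x|^2\le l^{1+\delta/4}$ and Chebyshev's inequality off it. This shows that the laws of $S_l$ and $W_l^*$ are within $Cl^{-\delta/4}$ in total variation. Couple the endpoints accordingly, and fill in the two paths on $[0,l]$ from their conditional laws. Then $\Delta_l=S_l-W_l$ satisfies $P(|\Delta_l|>1)\le Cl^{-\delta/4}$.

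By Burkholder's inequality, $U_l=\sup_{t\le l}|S_{\lfloor t\rfloor}-W_t|$ satisfies $\|U_l\|_{2+\delta}\le C\sqrt l$. Hölder's inequality then gives $E|\Delta_l|^2\le Cl^{1-\delta^2/12}$. With $\sigma=\delta^2/100$, it follows that
$$\sum_lP(U_l>l^{1-2\sigma})<\infty,\qquad\sum_l\frac{E|\Delta_l|^2}{l^{2-4\sigma}}<\infty.$$

Concatenate independent coupled blocks of lengths $l=1,2,3,\dots$. Almost surely $U_l=O(l^{1-2\sigma})$, by Borel–Cantelli. The $\Delta_l$ are independent and centered, so Kolmogorov's convergence theorem and Kronecker's lemma give $\Delta_1+\dots+\Delta_l=o(l^{1-2\sigma})$ almost surely. The first $O(\sqrt N)$ blocks cover $[0,N]$, and (2) follows.

### C. The Fourier formula for $c_X$

This is not used in the proof. The left side of (4) equals $(2\pi)^{-2}\int_T(1-e^{-\lambda}\phi(y))^{-1}dy$. By the bounds in Appendix A, for $\lambda\le1$ the integrand differs from $(\lambda+|y|^2/2)^{-1}$ by at most $C|y|^{\delta-2}$, which is integrable on $T$. Also
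$$\int_{|y|\le\pi}\frac{dy}{\lambda+|y|^2/2}=2\pi\log\frac{\lambda+\pi^2/2}{\lambda}.$$
Dominated convergence now gives
$$c_X=\frac1{2\pi}\log\frac{\pi^2}2+\frac1{(2\pi)^2}\int_T\frac{\phi(y)-1+|y|^2/2}{(1-\phi(y))\,|y|^2/2}\,dy+\frac1{(2\pi)^2}\int_{T\cap\{|y|>\pi\}}\frac{2\,dy}{|y|^2}.$$

The arXiv version of [4] prints only the first two terms. The third integral appears in its equation (A.6) but is dropped in (A.8). The correction is necessary, because the expansion with $k=2$ can hold for only one value of the constant.
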